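\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of unconditional uniqueness for Benjamin--Ono]
{A short proof of unconditional uniqueness for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

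\begin{abstract}
We give a short proof of the theorem of Mo\c{s}incat and Pilod that solutions of the Benjamin--Ono equation are unique in $C(\R;H^s)$ for $s>3-\sqrt{33/4}$, on the line and on the torus. By mollifying the Lax equation, we show that every solution in $C_tL^2_x\cap L^3_{t,x}$ is given by a version of G\'erard's explicit formula. A short-time Strichartz estimate provides the $L^3$ bound as soon as $s>3/26$. The proof uses no gauge transformation, no normal form, and no estimate on the difference of two solutions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Benjamin--Ono equation (BO)
\begin{equation}\label{BO}
\dt u+\cH\dx^2u=\dx(u^2),\qquad u|_{t=0}=u_0 .
\end{equation}
The unknown $u$ is real-valued, $\cH$ denotes the Hilbert transform, and $x$ ranges over $\M=\R$ or $\M=\T=\R/2\pi\Z$. The equation describes long internal waves \cite{Benjamin,Ono} and has a Lax pair \cite{BK,Nakamura}.

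Building on Tao's gauge transformation \cite{Tao}, Ionescu and Kenig \cite{IK} on the line and Molinet \cite{Molinet} on the torus proved global well-posedness in $H^s$ for $s\ge0$; see also \cite{MolPil}. Integrable methods later extended the flow map continuously to all $s>-\frac12$ \cite{GKT,KLV}. In these results, uniqueness at low regularity holds among limits of smooth solutions or within an auxiliary space.

\emph{Unconditional uniqueness}, a notion due to Kato \cite{Kato}, is uniqueness among all solutions in $C_tH^s_x$. Throughout, a \emph{solution} on an interval $I\ni0$ is a real-valued $u\in C(I;L^2)$ such that, as distributions,
\begin{equation}\label{duhamel}
u(t)=e^{-t\cH\dx^2}u_0+\int_0^te^{-(t-t')\cH\dx^2}\dx\big(u(t')^2\big)\,dt',\qquad t\in I .
\end{equation}
Molinet and Pilod \cite{MolPil} obtained unconditional uniqueness for $s>\frac14$ on $\R$ and $s\ge\frac12$ on $\T$, and Kishimoto \cite{Kishimoto} for $s>\frac16$ on $\T$. Mo\c{s}incat and Pilod \cite{MP} reached $s>3-\sqrt{33/4}\approx0.128$ in both geometries. Their proof combines the gauge transformation, two normal form reductions, multilinear estimates for the resulting terms, and a refined Strichartz estimate. Molinet and Zhu \cite{MZ} have announced an improvement to $s>\frac1{10}$ on the line, in a forthcoming paper that we have not seen.

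Our purpose is to give a much simpler proof of the theorem of \cite{MP}. Since $\frac3{26}\approx0.115$, that theorem is contained in the following statement.

\begin{theorem}\label{thm:main}
Let $\M=\R$ or $\T$, and let $s>\frac3{26}$. For every real-valued $u_0\in H^s(\M)$, problem \eqref{BO} has exactly one solution in $C(\R;H^s(\M))$.
\end{theorem}

As in \cite{MP}, existence is quoted from the well-posedness theory: for every $s\ge0$ and every real-valued $u_0\in H^s(\M)$, there is a solution in $C(\R;H^s(\M))$ \cite{IK,Molinet,MolPil}. Our proof of uniqueness does not use that theory. It rests on a criterion at the $L^2$ level.

\begin{theorem}\label{thm:L3}
Let $\M=\R$ or $\T$, and let $I=[0,\tau]$ with $\tau>0$. For each $u_0$, problem \eqref{BO} has at most one solution in $C(I;L^2(\M))\cap L^3(I\times\M)$.
\end{theorem}

The idea is as follows. G\'erard \cite{Gerard} found a formula that expresses a smooth solution of BO in terms of $u_0$. It extends by continuity to limits of smooth solutions \cite{Gerard,Chen}, but this says nothing about other solutions. We derive such a formula directly for an arbitrary solution $u\in C_tL^2_x\cap L^3_{t,x}$.

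A mollification $v$ of $u$ solves BO up to an error $\dx r$, where $r\to0$ in $L^{3/2}_{t,x}$. In the equation for the resolvent of the Lax operator, this error appears between two resolvents. These absorb the derivative at the cost of one factor $\|v\|_{L^3}$, so the error disappears in the limit. The formula then follows from the functional calculus and a commutation relation with the frequency shift $f\mapsto e^{ihx}f$. On the torus we take $h=1$, and on the line we let $h\to0$. Dispersion is used only to show that solutions in $C_tH^s_x$ belong to $L^3_{t,x}$.

Several ingredients are borrowed. The form of the Lax pair is that of \cite{GK,KLV}. Killip, Laurens and Vi\c{s}an \cite{KLV} pointed out that the positive-frequency part of a smooth solution solves the associated linear equation. The use of the shift, and of approximations of the constant function on the line, comes from \cite{GK,Sun,Gerard}. The mollification argument is modelled on that of Constantin, E and Titi \cite{CET} for the Euler equations. For KdV, the evolution of the resolvent has been used to prove uniqueness by Chapouto, Killip and Vi\c{s}an \cite{CKV}; see also Ouyang \cite{Ouyang}. Finally, the $L^3$ bound is a case of the refined Strichartz estimate in \cite{MP}, which follows the method of Koch and Tzvetkov \cite{KT}. Everything we need from these works is proved below.

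\begin{remark}
The argument depends on integrability and is not quantitative. It does not give the nonlinear smoothing that \cite{MP} obtains as a corollary. The normal form method also has the advantage of applying to perturbations of BO \cite{FLZ}.
\end{remark}

Section~\ref{sec:pre} contains the algebra of the Lax pair and the $L^3$ bound. Section~\ref{sec:lax} justifies the Lax equation for rough solutions. Both sections treat the two geometries together. The theorems are proved in Section~\ref{sec:line} for the line and in Section~\ref{sec:torus} for the torus.

\section{Prerequisites}\label{sec:pre}

\subsection{Notation}
We write $\ip fg=\int_\M f\bar g\,dx$, $\wh f(\xi)=\int_\M fe^{-ix\xi}\,dx$ and $D=-i\dx$. The symbol of $\cH$ is $-i\sgn\xi$, with $\sgn0=0$. Since $L^1\subset H^{-1}$, any solution lies in $C^1(I;H^{-2})$ and satisfies
\begin{equation}\label{BOD}
i\dt u=D|D|u-D(u^2).
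\end{equation}

Let $\Pi$ be the projection onto frequencies $\xi\ge0$. It is bounded on $L^3$ by the theorem of M.~Riesz. Put $H^\sigma_+=\Pi H^\sigma(\M;\mathbb C)$ and $L^2_+=H^0_+$, and let $H^\infty=\bigcap_\sigma H^\sigma$ and $H^\infty_+=\bigcap_\sigma H^\sigma_+$. The bracket $\ip\cdot\cdot$ also denotes the duality between $H^{-1}_+$ and $H^1_+$. For real-valued $v\in L^2$ we set $v_\pm=\frac12(v\pm i\cH v)$. Then $v_\pm$ has frequencies in $\{\pm\xi\ge0\}$, and
\[
v=v_++v_-,\qquad v_-=\overline{v_+},\qquad |D|v=Dv_+-Dv_- .
\]

Fix an even $\rho\in C_c^\infty(\R;[0,1])$ equal to $1$ near the origin. For $N=1,2,4,\dots$ let $P_{\le N}=\rho(D/N)$. Set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$.

\subsection{Basic estimates}
The Toeplitz operator $T_bf=\Pi(bf)$ satisfies
\begin{equation}\label{toeplitz}
\|T_bf\|_{L^2}\le\|b\|_{L^2}\|f\|_{L^\infty}\lesssim\|b\|_{L^2}\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{1/2}.
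\end{equation}
Thus it maps $H^1_+$ to $L^2_+$ and, by duality, $L^2_+$ to $H^{-1}_+$, with norms $O(\|b\|_{L^2})$. For real-valued $v\in L^2$ define
\[
L_v=D-T_v,\qquad A_v=D^2-2T_{v_+}D-2DT_{v_-}.
\]
Then $A_v\in\cL(H^1_+,H^{-1}_+)$ depends continuously on $v\in L^2$, and $\ip{A_vf}g=\ip f{A_vg}$ for $f,g\in H^1_+$.

\begin{lemma}\label{lem:basic}
Let $v$ range over a bounded set of real-valued functions in $L^2$.

\textup{(i)} The operator $L_v$ is self-adjoint on $L^2_+$ with domain $H^1_+$. Its graph norm is equivalent to the $H^1$ norm, uniformly in $v$.

\textup{(ii)} There is $k_0\ge1$ such that, for $k\ge k_0$, the resolvent $R_v=(L_v+k)^{-1}$ exists and $\|kR_v\|_{\cL(L^2_+)}\le2$. The map $v\mapsto R_v$ is bounded and Lipschitz with values in $\cL(L^2_+,H^1_+)$ and in $\cL(H^{-1}_+,L^2_+)$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{toeplitz} and the Kato--Rellich theorem. By \eqref{toeplitz} again, $T_v(D+k)^{-1}$ has norm $O(k^{-1/2})$ on $L^2_+$. Choose $k_0$ so that this norm is at most $\frac12$ for $k\ge k_0$. Part (ii) then follows from
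\[
R_v=(D+k)^{-1}\sum_{j\ge0}\big(T_v(D+k)^{-1}\big)^j,\qquad R_v-R_w=R_vT_{v-w}R_w,
\]
and duality.
\end{proof}

\subsection{The Lax pair}

\begin{lemma}\label{lem:lax}
If $v\in H^\infty$ is real-valued, then $[A_v,L_v]=T_{D(v^2)-D|D|v}$ on $H^\infty_+$.
\end{lemma}

\begin{proof}
We use two rules. First, $[D,T_f]=T_{Df}$. Second, $T_fT_g=T_{fg}$ if $g$ has only nonnegative frequencies or $f$ has only nonpositive frequencies. Write $a=T_{v_+}$, $b=T_{v_-}$, $a'=[D,a]$ and $b'=[D,b]$. The part of $[A_v,L_v]$ that is linear in $v$ is
\[
-D(a'+b')-(a'+b')D+2a'D+2Db'=-[D,a']+[D,b']=-T_{D|D|v}.
\]
The quadratic part is
\[
2[aD+Db,a+b]=2aa'+2b'b+2[D,ba]=T_{D(v_+^2+v_-^2+2v_-v_+)}=T_{D(v^2)}.\qedhere
\]
\end{proof}

From now on, $h\in(0,1]$ on the line and $h=1$ on the torus. Let $S_hf=e^{ihx}f$, and let $Q_h$ be the projection onto frequencies in $[0,h)$. The shift $S_h$ is an isometry of $L^2_+$, and its range is orthogonal to that of $Q_h$.

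\begin{lemma}\label{lem:shift}
For real-valued $v\in L^2$ and $f\in H^1_+$,
\[
A_vS_hf=S_h(A_v+2hL_v+h^2)f-2DQ_h(v_-S_hf).
\]
\end{lemma}

\begin{proof}
We have $DS_h=S_h(D+h)$, $T_{v_+}S_h=S_hT_{v_+}$ and $T_{v_-}S_hf=S_hT_{v_-}f+Q_h(v_-S_hf)$. It remains to note that replacing $D$ by $D+h$ turns $A_v$ into $A_v+2hL_v+h^2$.
\end{proof}

On the torus, the constant function $1$ satisfies
\begin{equation}\label{one}
A_v1=0,\qquad L_v1=-\Pi v .
\end{equation}
On the line we replace it by
\[
\chi_h(x)=\frac1h\int_0^he^{ix\xi}\,d\xi,\qquad \|\chi_h\|_{L^2}^2=\frac{2\pi}h .
\]

\begin{lemma}\label{lem:chi}
For real-valued $v$ in a bounded subset of $L^2(\R)$, we have $\|A_v\chi_h\|_{L^2}\lesssim h$ and $\|L_v\chi_h\|_{L^2}\lesssim1$. For each such $v$, $L_v\chi_h\to-\Pi v$ in $L^2$ as $h\to0$.
\end{lemma}

\begin{proof}
We have $|\chi_h|\le1$, $|D\chi_h|\le h$ and $\|D^j\chi_h\|_{L^2}\lesssim h^{j-1/2}$, and $\chi_h\to1$ pointwise. This proves the claims about $L_v\chi_h=D\chi_h-\Pi(v\chi_h)$. Since $T_{v_-}\chi_h$ has frequencies in $[0,h]$,
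\[
\|A_v\chi_h\|_{L^2}\le\|D^2\chi_h\|_{L^2}+2\|v_+D\chi_h\|_{L^2}+2h\|v_-\chi_h\|_{L^2}\lesssim h.\qedhere
\]
\end{proof}

\subsection{Strichartz estimates}
The next lemma comes from the classical $L^4$ argument of Zygmund \cite{Zygmund} and Bourgain \cite{Bourgain}; see also \cite{MR}.

\begin{lemma}\label{lem:free}
If $J$ is an interval of length at most $\ell\le1$, then
\[
\|e^{-t\cH\dx^2}f\|_{L^3(J\times\M)}\lesssim\ell^{1/4}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By splitting $f$ according to the sign of the frequency, conjugating, and translating in time, we reduce to $w=e^{-itD^2}f$ and $J=[0,\ell]$. Take a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]$ and $\wh\eta$ supported in $[-1,1]$. The space-time Fourier transform of $\eta(t/\ell)w^2$ is a constant multiple of
\[
F(\omega,\xi)=\ell\int\wh\eta(\ell\Phi)\wh f(\zeta)\wh f(\xi-\zeta)\,d\zeta,\qquad
\Phi=\omega+\tfrac12\xi^2+2\big(\zeta-\tfrac12\xi\big)^2 .
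\]
Here $d\zeta$ is Lebesgue measure on $\R$ or counting measure on $\Z$. The set of $\zeta$ with $|\Phi|\le\ell^{-1}$ is covered by two intervals of length $\ell^{-1/2}\ge1$, so its measure is $O(\ell^{-1/2})$ in both cases. By Cauchy--Schwarz,
\[
|F(\omega,\xi)|^2\lesssim\ell^{3/2}\int|\wh\eta(\ell\Phi)|^2|\wh f(\zeta)|^2|\wh f(\xi-\zeta)|^2\,d\zeta .
\]
Integrating in $\omega$ and then in $\xi$ gives $\|w\|_{L^4(J\times\M)}\lesssim\ell^{1/8}\|f\|_{L^2}$. We also have $\|w\|_{L^2(J\times\M)}=\ell^{1/2}\|f\|_{L^2}$. Now use $\|w\|_{L^3}\le\|w\|_{L^2}^{1/3}\|w\|_{L^4}^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:L3}
Let $s>\frac3{26}$ and let $I$ be compact. Every solution $u\in C(I;H^s)$ belongs to $L^3(I\times\M)$.
\end{lemma}

\begin{proof}
We may assume $s\le\frac14$, and we let constants depend on $u$ and $I$. By Sobolev embedding, $u(t)^2$ is bounded in $L^{1/(1-2s)}$. Bernstein's inequality then gives $\|P_N\dx(u^2)\|_{L^2}\lesssim N^{3/2-2s}$. Let $\ell=N^{s-3/2}$, and split $I$ into $O(\ell^{-1})$ intervals $J$ of length at most $\ell$. Write Duhamel's formula starting from the left endpoint of $J$. Lemma~\ref{lem:free} and Minkowski's inequality yield
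\[
\|P_Nu\|_{L^3(J\times\M)}\lesssim\ell^{1/4}\big(N^{-s}+\ell N^{3/2-2s}\big)=2\ell^{1/4}N^{-s}.
\]
Summing the cubes over $J$, we get $\|P_Nu\|_{L^3(I\times\M)}\lesssim\ell^{-1/12}N^{-s}=N^{(3-26s)/24}$. This is summable over dyadic $N$.
\end{proof}

\section{The Lax equation for rough solutions}\label{sec:lax}

Fix $I=[0,\tau]$ and a solution $u\in C(I;L^2)\cap L^3(I\times\M)$. Constants may depend on $u$ and $\tau$. We write $L=L_{u(t)}$ and $A=A_{u(t)}$, and we take $k_0$ from Lemma~\ref{lem:basic} for the ball of radius $\sup_I\|u(t)\|_{L^2}$.

We work in the space
\[
X=L^2(I;H^1_+)\cap H^1(I;H^{-1}_+).
\]
It is standard that $C^1(I;H^1_+)$ is dense in $X$ and that $X$ embeds continuously in $C(I;L^2_+)$; see \cite[Chapter~1]{LM}. The operator
\[
\cP=i\dt-A
\]
is bounded from $X$ to $L^2(I;H^{-1}_+)$. By density and the symmetry of $A$,
\begin{equation}\label{green}
i\big[\ip\psi\phi\big]_{t=0}^{t=\tau}=\int_0^\tau\big(\ip{\cP\psi}\phi-\ip\psi{\cP\phi}\big)\,dt,\qquad\psi,\phi\in X .
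\end{equation}
Finally, we define isometries of $L^2_+$ by
\[
\Sigma_h(t)=S_h\,e^{i(\tau-t)(2hL_{u(t)}+h^2)} .
\]
Note that $\Sigma_h(\tau)=S_h$, and that $\Sigma_h(0)$ depends on $u$ only through $u_0$.

This section proves the following proposition. Part (i) says that solutions of $\cP\psi=0$ have constant pairing with $u$. Part (ii) will let us construct enough exact or approximate solutions to recover $u(\tau)$.

\begin{proposition}\label{prop}
Let $\psi\in X$ satisfy $\cP\psi\in L^2(I;L^2_+)$. Then:

\textup{(i)} $\displaystyle i\big[\ip\psi u\big]_{t=0}^{t=\tau}=\int_0^\tau\ip{\cP\psi}u\,dt$.

\textup{(ii)} The function $t\mapsto\Sigma_h(t)\psi(t)$ is continuous in $L^2_+$, belongs to $X$, and satisfies
\begin{equation}\label{raise}
\cP(\Sigma_h\psi)=\Sigma_h\cP\psi+2DQ_h(u_-\Sigma_h\psi).
\end{equation}
\end{proposition}

\subsection{First step: the resolvent}
The next lemma is the only point in the proof of Theorem~\ref{thm:L3} where the equation and the $L^3$ hypothesis are used.

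\begin{lemma}\label{lem:key}
Let $k\ge k_0$ and $R=(L+k)^{-1}$. Then $R$ is bounded on $X$, and $\cP R\psi=R\cP\psi$ for all $\psi\in X$.
\end{lemma}

\begin{proof}
Let $v=P_{\le N}u$ and $r=P_{\le N}(u^2)-v^2$. As $N\to\infty$,
\begin{equation}\label{conv}
v\to u\ \text{ in }C(I;L^2)\cap L^3(I\times\M),\qquad r\to0\ \text{ in }L^{3/2}(I\times\M).
\end{equation}
The function $v$ is real-valued and belongs to $C^1(I;H^\sigma)$ for every $\sigma$. By \eqref{BOD}, it satisfies $i\dt v=D|D|v-D(v^2)-Dr$. Lemma~\ref{lem:lax} therefore gives
\[
i\dt L_v=[A_v,L_v]+T_{Dr}\qquad\text{on }H^\infty_+ .
\]

Fix $f_1,f_2\in H^\infty_+$ and put $m_j=R_vf_j$. In this proof, constants may depend on $k,f_1,f_2$, but not on $N$ or $t$. We have
\begin{equation}\label{meq}
Dm_j=f_j-km_j+\Pi(vm_j),
\end{equation}
so $m_j\in H^\infty_+$ by induction on the regularity. From $\dt R_v=-R_v(\dt L_v)R_v$ and an integration by parts in $x$, we obtain
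\begin{equation}\label{approx}
i\frac d{dt}\ip{R_vf_1}{f_2}=\ip{(A_vR_v-R_vA_v)f_1}{f_2}+\int_\M r\,D(m_1\overline{m_2})\,dx .
\end{equation}
By Lemma~\ref{lem:basic}, $m_j$ is bounded in $H^1$, hence in $L^3\cap L^\infty$. Then \eqref{meq} gives $\|Dm_j\|_{L^3}\lesssim1+\|v\|_{L^3}$. By H\"older's inequality and \eqref{conv},
\[
\int_I\int_\M\big|r\,D(m_1\overline{m_2})\big|\,dx\,dt\lesssim\|r\|_{L^{3/2}(I\times\M)}\big(1+\|v\|_{L^3(I\times\M)}\big)\longrightarrow0 .
\]

By Lemma~\ref{lem:basic}, $R_v$ and $A_vR_v-R_vA_v$ are bounded, continuous functions of $v$ in our ball of $L^2$, with values in $\cL(H^1_+,H^{-1}_+)$. We may therefore integrate \eqref{approx} in time and let $N\to\infty$. Since $H^\infty_+$ is dense in $H^1_+$, we find
\[
iR(t)-iR(0)=\int_0^t(AR-RA)\,dt'\qquad\text{in }\cL(H^1_+,H^{-1}_+),
\]
and the integrand is norm-continuous. For $\psi\in C^1(I;H^1_+)$, the product rule now gives
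\[
i\dt(R\psi)=AR\psi+R(i\dt\psi-A\psi).
\]
This is the identity $\cP R\psi=R\cP\psi$. As $R(t)$ is uniformly bounded on $H^1_+$ and on $H^{-1}_+$, it also shows that $\|R\psi\|_X\lesssim\|\psi\|_X$. The lemma follows by density.
\end{proof}

\subsection{Second step: functions of the Lax operator}
We pass from $R$ to $L$ through the Yosida approximation
\[
\Lambda_k=k-k^2(L+k)^{-1},\qquad k\ge k_0,
\]
which equals $k(L+k)^{-1}L$ on $H^1_+$. By Lemmas~\ref{lem:basic} and~\ref{lem:key}, $\Lambda_k$ is bounded on $X$ and on $L^2(I;H^{-1}_+)$, and it commutes with $\cP$. For each $t$, the operators $k(L+k)^{-1}$ have norm at most $2$ on $L^2_+$ and converge strongly to the identity as $k\to\infty$.

\begin{proof}[Proof of Proposition~\ref{prop}]
(i) We claim that
\begin{equation}\label{pairk}
i\big[\ip\psi{k(L+k)^{-1}\Pi u}\big]_{t=0}^{t=\tau}=\int_0^\tau\ip{\cP\psi}{k(L+k)^{-1}\Pi u}\,dt .
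\end{equation}
On the torus, apply \eqref{green} with $\phi=\Lambda_k1$. By \eqref{one}, $\phi=-k(L+k)^{-1}\Pi u$ and $\cP\phi=-\Lambda_kA1=0$, which proves the claim.

On the line, take $\phi=\Lambda_k\chi_h$ and let $h\to0$ with $k$ fixed. By Lemma~\ref{lem:chi}, $\cP\phi=-\Lambda_kA\chi_h$ is $O(kh)$ in $L^\infty(I;L^2)$. By the same lemma, $\phi$ is bounded in $L^\infty(I;L^2)$ and converges in $L^2$ to $-k(L+k)^{-1}\Pi u$ for every $t$. Thus \eqref{green} again gives \eqref{pairk}.

Letting $k\to\infty$ in \eqref{pairk} proves (i) by dominated convergence, since $\ip f{\Pi u}=\ip fu$ for $f\in L^2_+$.

(ii) Set
\[
K=2hL+h^2,\quad K_k=2h\Lambda_k+h^2,\quad G=e^{i(\tau-t)K},\quad G_k=e^{i(\tau-t)K_k}.
\]
The operator $Z=i(\tau-t)K_k$ is bounded on $X$ and on $L^2(I;H^{-1}_+)$. Because $K_k$ commutes with $\cP$, we have $\cP Z^j\psi=Z^j\cP\psi+jZ^{j-1}K_k\psi$ for $j\ge1$. Summing the exponential series shows that $G_k\psi\in X$ and
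\begin{equation}\label{Gk}
\cP(G_k\psi)=G_k(\cP\psi+K_k\psi).
\end{equation}

For each $t$, the operator $G_k$ is unitary on $L^2_+$ and converges strongly to $G$, by the spectral theorem. Since $G_k$ and $G$ commute with $L$, the same holds on $H^1_+$ with the graph norm of $L$. By Lemma~\ref{lem:basic}(i) and dominated convergence, $G_k\psi\to G\psi$ in $L^2(I;H^1_+)$. Likewise, the right-hand side of \eqref{Gk} tends to $G(\cP\psi+K\psi)$ in $L^2(I;L^2_+)$. As $i\dt=\cP+A$, it follows that $G_k\psi$ converges in $X$, and hence in $C(I;L^2_+)$. So its pointwise limit $G\psi$ is continuous, lies in $X$, and satisfies
\[
(\cP-K)G\psi=G\cP\psi .
\]
On the other hand, Lemma~\ref{lem:shift} says that
\[
\cP(S_h\phi)=S_h(\cP-K)\phi+2DQ_h(u_-S_h\phi),\qquad\phi\in X .
\]
Taking $\phi=G\psi$ gives \eqref{raise}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:L3}}\label{sec:line}

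In this section $\M=\R$.

\begin{proof}[Proof of Theorem~\ref{thm:L3}]
Let $u$ be as in Section~\ref{sec:lax}, and put $\psi_n(t)=\Sigma_h(t)^n\chi_h$. Then $\|\psi_n(t)\|_{L^2}^2=2\pi/h$. By Plancherel, $\|DQ_hf\|_{L^2}\le h^{3/2}\|f\|_{L^1}$, and so
\[
\|DQ_h(u_-\psi_n)\|_{L^2}\le h^{3/2}\|u\|_{L^2}\|\psi_n\|_{L^2}\lesssim h
\]
uniformly in $n$ and $t$. Also $\|\cP\psi_0\|_{L^2}=\|A\chi_h\|_{L^2}\lesssim h$ by Lemma~\ref{lem:chi}. By induction, Proposition~\ref{prop}(ii) shows that $\psi_n\in X$, that $\cP\psi_n\in L^2(I;L^2_+)$, and that
\[
\cP\psi_{n+1}=\Sigma_h\cP\psi_n+2DQ_h(u_-\psi_{n+1}).
\]
The two terms on the right lie in the ranges of $S_h$ and $Q_h$, so they are orthogonal. Hence $\|\cP\psi_{n+1}\|_{L^2}^2\le\|\cP\psi_n\|_{L^2}^2+Ch^2$, and therefore
\[
\|\cP\psi_n\|_{L^2}\lesssim h\sqrt{n+1}\qquad\text{for almost every }t .
\]

Now apply Proposition~\ref{prop}(i) to $\psi_n$. Since $\psi_n(\tau)=e^{inhx}\chi_h$, we obtain
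\[
\frac1h\int_{nh}^{(n+1)h}\wh u(\tau,\zeta)\,d\zeta=\ip{u(\tau)}{\psi_n(\tau)}=\ip{u_0}{\psi_n(0)}+O\big(h\sqrt{n+1}\big).
\]
Given $\xi>0$, take $h=\xi/n$ and let $n\to\infty$. The error tends to zero. By Lebesgue's differentiation theorem, for almost every $\xi>0$,
\begin{equation}\label{formulaR}
\wh u(\tau,\xi)=\lim_{n\to\infty}\Big\langle u_0,\big(S_he^{i\tau(2hL_{u_0}+h^2)}\big)^n\chi_h\Big\rangle,\qquad h=\frac\xi n .
\end{equation}
This is a product form of G\'erard's formula. Its right-hand side involves only $u_0$, $\tau$ and $\xi$. Since $u(\tau)$ is real-valued, it is determined by $u_0$. The same argument applies on $[0,\tau']$ for every $\tau'\in(0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence was recalled in the introduction. Consider two solutions in $C(\R;H^s)$ with the same initial data. By Lemma~\ref{lem:L3}, both belong to $L^3([0,\tau]\times\M)$ for every $\tau>0$. By Theorem~\ref{thm:L3}, they agree for $t\ge0$. The symmetry $u(t,x)\mapsto u(-t,-x)$ gives the same conclusion for $t\le0$.
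\end{proof}

\section{The periodic case}\label{sec:torus}

On $\T$ we have $h=1$, and $Q_1$ projects onto the constants. Thus $DQ_1=0$, and \eqref{raise} has no error term. Let $u$ be as in Section~\ref{sec:lax}, and put $\psi_n(t)=\Sigma_1(t)^n1$. By \eqref{one}, $\cP\psi_0=0$. Proposition~\ref{prop}(ii) then gives $\psi_n\in X$ and $\cP\psi_n=0$ for all $n\ge0$. Since $\psi_n(\tau)=e^{inx}$, Proposition~\ref{prop}(i) yields
\begin{equation}\label{formulaT}
\wh u(\tau,n)=\Big\langle u_0,\big(S_1e^{i\tau(2L_{u_0}+1)}\big)^n1\Big\rangle,\qquad n\ge0 .
\end{equation}
This is G\'erard's formula \cite{Gerard} in the sign convention of \eqref{BO}. No assumption on the mean of $u_0$ was needed. The formula determines the real-valued function $u(\tau)$ from $u_0$, and it holds equally with $\tau$ replaced by any $\tau'\in(0,\tau]$. This proves Theorem~\ref{thm:L3} on the torus. Theorem~\ref{thm:main} follows from it and Lemma~\ref{lem:L3} exactly as in Section~\ref{sec:line}. \qed

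\end{document}
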